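\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bN}{{\boldsymbol N}}
\newcommand{\oM}{\mathbf M}
\newcommand{\oD}{\mathbf D}
\newcommand{\oC}{\mathbf C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sym}{\operatorname{Sym}}

\title{The Relations among Elliptic Well-Poised\\ Bailey Chains on $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

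\begin{document}
\maketitle

\begin{abstract}
We find all identities between iterations of the $A_n$ elliptic WP Bailey lemma and its inversion, under a non-resonance condition on the parameters. The iterations realize the Weyl groups of the Kac--Moody diagrams $T_{2,l,l'}$. Two of them agree only if they are linked by three elementary moves, which involve neither the dimension $n$ nor the nome $p$. A transfer principle follows: such an identity, once known for one-dimensional basic series, holds for elliptic series on every $A_n$. We also find all non-resonant relations among the original WP Bailey chains of Andrews and Spiridonov.
\end{abstract}

\section{Introduction}

The Bailey lemma grew out of the proofs of the Rogers--Ramanujan identities, and it owes its usefulness to iteration. Andrews~\cite{A} introduced a well-poised (WP) version and arranged its iterations in a tree, which was explored by Andrews and Berkovich~\cite{AB} and by Warnaar~\cite{W}. Spiridonov~\cite{S} found the elliptic WP Bailey lemma, and combined it with matrix inversion to obtain an elliptic tree. Continuing Milne's~\cite{M} work on root systems, Bhatnagar and Schlosser~\cite{BS} derived an $A_n$ extension from a summation of Rosengren~\cite{Ro}.

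Two questions arise. The first is what this machinery can prove. Every path in the tree gives a nested multiple series, and every coincidence between two paths gives a transformation formula. Are there coincidences that the lemma itself does not explain, perhaps for special values of the parameters?

The second question is when an identity for basic series extends to the elliptic level, or to higher dimension. Such extensions are usually proved one at a time, and \cite[Section~10]{BS} contains a summation whose termwise elliptic analogue is false.

The aim of this paper is to answer both questions for non-resonant WP Bailey chains. Theorem~\ref{main} shows that there are no hidden coincidences: equal chains are related by matrix inversion, by the Bailey lemma, and by cancelling shifted factorials. The chains may have any length, and their parameters may satisfy multiplicative relations. Since the answer is independent of $n$ and $p$, an identity that holds for $n=1$ and $p=0$ holds for all $n$ and $p$ (Corollary~\ref{transfer}). The original chains of Andrews and Spiridonov have one free variable fewer, and Theorem~\ref{classical} shows that they have just one more relation.

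Several ingredients are due to others. Derkachov and Spiridonov~\cite{DS} recognized the integral Bailey lemma as a Coxeter relation, and Gaiotto and Kim~\cite{GK} used its $A_n$ form to realize Weyl groups by duality walls. In dimension one, Rains~\cite{R1,R2} let the Weyl groups of type $E$ act on spaces of difference operators with vanishing conditions, which he interprets in terms of noncommutative rational surfaces. The lattice of Section~\ref{sec:weyl} and the spaces of Section~\ref{sec:operators} are adapted from his work, though we prove what we need. Our theorems are analogous to Gizatullin's description~\cite{G} of the relations among quadratic Cremona transformations. To our knowledge, the completeness of the relations among Bailey chains and the transfer principle are new.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:chains} states the results. In Section~\ref{sec:weyl} we encode chains by elements of a Weyl group. In Section~\ref{sec:operators} we show that a chain which cannot be shortened does not collapse. The proofs are completed in Section~\ref{sec:proofs}, and Section~\ref{sec:summary} lists what has and has not been proved.

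\section{The notation and terminology}\label{sec:notation}

For $|p|<1$ and $q\ne0$ we write
\[
\theta(x):=\prod_{j\ge0}(1-xp^j)(1-p^{j+1}/x),\qquad (x)_k:=\prod_{j=0}^{k-1}\theta(xq^j).
\]
The basic case $p=0$ is always allowed, and then $p^\Z$ means $\{1\}$. We assume that $q^m\notin p^\Z$ for $m\neq0$, and put $\cZ:=q^\Z p^\Z$. Bold letters denote $n$-tuples of non-negative integers, and $|\bk|:=k_1+\dots+k_n$.

We also need additive notation. Fix $h$ with $e^h=q$, and set
\[
[y]:=e^{-y/2}\theta(e^y),\qquad [y]_m:=\prod_{j=0}^{m-1}[y+jh],\qquad \Omega:=\{y\in\C: e^y\in\cZ\}.
\]
The function $[y]$ is odd and entire, its zeros lie in $\Omega$, and $[y+2\pi i]=-[y]$. With $\langle y,v\rangle:=[y+v][y-v]$, the Weierstrass addition formula reads
\begin{equation}\label{add}
\langle y_1,y_3\rangle\langle y_2,v\rangle-\langle y_1,y_2\rangle\langle y_3,v\rangle=\langle y_2,y_3\rangle\langle y_1,v\rangle .
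\end{equation}

For $m\ge1$ let $\Theta(m,t)$ be the span of the functions $\prod_{i=1}^m[X+t_i]$ with $\sum t_i=t$. It has dimension~$m$. For $p\ne0$ this is the usual count of theta functions. For $p=0$ the space is $e^{-mX/2}$ times the polynomials of degree at most $m$ in $e^X$ whose two extreme coefficients satisfy one linear relation.

The space $\Theta(2,t)$ is spanned by the $\langle X+t/2,v\rangle$. Its elements are invariant under $X\mapsto-X-t$ and have no common zero. Let $\Sym_t(m)$ be the span of the products of $m$ of them. It consists of the binary forms of degree $m$ in a basis of $\Theta(2,t)$, and so has dimension $m+1$. We put $\Sym_t(m)=0$ for $m<0$.

\section{WP Bailey chains and their relations}\label{sec:chains}

Let $x_0,x_1,\dots,x_n$ be free variables. For $a,b,\rho,\sigma\in\C^\times$ define a lower-triangular matrix and a diagonal matrix by
\begin{align*}
M(a,b)_{\bk\bj}&:=\frac{a^{|\bk|-|\bj|}\,(b/a)_{|\bk|-|\bj|}}{\prod_{r,s=1}^n(q^{1+j_r-j_s}x_r/x_s)_{k_r-j_r}}
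\prod_{r=1}^n\frac{\theta(ax_0x_rq^{j_r+|\bj|})\,(bx_0x_r)_{j_r+|\bk|}}{(ax_0x_r)_{k_r+|\bj|+1}},\\
D_a(\rho,\sigma)_{\bk\bk}&:=\Big(\frac{aq}{\rho\sigma}\Big)^{|\bk|}\frac{(\sigma x_0)_{|\bk|}}{(aqx_0/\rho)_{|\bk|}}\prod_{r=1}^n\frac{(\rho x_r)_{k_r}}{(aqx_r/\sigma)_{k_r}} .
\end{align*}
Here $M(a,b)_{\bk\bj}=0$ unless $j_r\le k_r$ for all $r$. Note that
\begin{equation}\label{G}
D_a(\rho,\sigma)=\frac{G_a(\rho)}{G_a(aq/\sigma)},\qquad\text{where}\quad G_a(u)_{\bk\bk}:=\frac{\prod_r(ux_r)_{k_r}}{u^{|\bk|}(aqx_0/u)_{|\bk|}} .
\end{equation}

We use the following known result.

\begin{Theorem}[the $A_n$ elliptic WP Bailey transform and lemma \cite{BS}]\label{BSthm}
With $c=abq/\rho\sigma$, we have
\begin{gather}
M(b,a)M(a,b)=1,\qquad M(a,a)=1,\label{inv}\\
M(b,c)\,D_b(\rho,\sigma)\,M(a,b)=D_c(aq/\sigma,aq/\rho)\,M(a,c)\,D_a(\rho,\sigma).\label{hex}
\end{gather}
\end{Theorem}

\begin{Remark}
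In the notation of \cite{BS},
\[
M(a,b)_{\bk\bj}=a^{|\bk|-|\bj|}B^{(1)}_{\bk\bj}(ax_0,bx_0)\prod_{r=1}^n\frac{\theta(ax_0x_rq^{j_r+|\bj|})}{\theta(ax_0x_r)}.
\]
The first identity in \eqref{inv} is \cite[Corollary~4.5]{BS}, and the second is immediate. Equation \eqref{hex} is the matrix form of \cite[Theorem~4.6]{BS} with $(a,b,\rho_1,\rho_2)\mapsto(ax_0,cx_0,\sigma x_0,\rho)$.
\end{Remark}

After normalization, $(\alpha,\beta)$ is a WP Bailey pair relative to $(a,b)$ when $\beta=M(a,b)\alpha$. The lemma replaces $\alpha$ by $D_a(\rho,\sigma)\alpha$ and changes $b$. Inversion exchanges $\alpha$ with $\beta$, and $a$ with $b$. This motivates the next definition.

\begin{Definition}[WP Bailey chain]
A \emph{chain} is a finite path, with vertices $(a,b)\in(\C^\times)^2$, made of the steps
\[
M(a,b)\colon(a,b)\to(b,a),\qquad D_a(\rho,\sigma)\colon(a,b)\to(a,abq/\rho\sigma).
\]
We write steps from right to left. The \emph{matrix} of a chain $C$ is the product of the matrices of its steps. The \emph{series} $S_C(\bN)$ is the $(\bN,\boldsymbol 0)$ entry of this matrix. A \emph{run} is a possibly empty chain of $D$-steps.
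\end{Definition}

Thus $S_C$ is the result of applying $C$ to the unit sequence. If $C$ has $m\ge1$ steps of type $M$, then $S_C(\bN)$ is a terminating series of dimension $n(m-1)$.

\begin{Definition}[equivalence]
We write $C\sim C'$ if the two chains are linked by the following moves, used in either direction.
\begin{enumerate}\itemsep=0pt
\item[(R1)] Delete $M(b,a)M(a,b)$, or delete $M(a,a)$.
\item[(R2)] Replace a run by another which, by \eqref{G}, is the same formal product of commuting symbols $G_a(u)^{\pm1}$.
\item[(R3)] Replace one side of \eqref{hex} by the other.
\end{enumerate}
\end{Definition}

The moves preserve the endpoints and the matrix of a chain. Every chain has an inverse up to equivalence, because $D_a(aq/\sigma,aq/\rho)$ undoes $D_a(\rho,\sigma)$. As an example, insert $MM$ in the middle of a chain of the shape $MDDM$ and use (R3) twice. The result has the shape $DMDDMD$, and comparing the series gives an $A_n$ elliptic Bailey transformation.

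\begin{Definition}[non-resonance]
Given one or more chains, let $\Lambda$ be the group generated by all $b/a$ and $aq/\rho\sigma$. Here $(a,b)$ is any vertex, $\rho$ is the first parameter of any $D$-step, and $\sigma$ is the second parameter of any $D$-step. The chains are \emph{non-resonant} if $\Lambda\cap\cZ=\{1\}$.
\end{Definition}

The parameters need not be independent. For instance, the condition holds whenever all the $a$, $b$, $\rho$ and $\sigma/q$ are monomials, chosen at will, in a set of generic numbers.

\begin{Theorem}[all identities between $A_n$ WP Bailey chains]\label{main}
Fix $n\ge1$, $q$ and $p$. Let $C$ and $C'$ be a non-resonant pair of chains with the same endpoints.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The matrices of $C$ and $C'$ are equal if and only if $C\sim C'$.
\item[\rm(ii)] We have $S_C(\bN)=S_{C'}(\bN)$ for all $\bN$ if and only if $C\sim C'R$ for some run $R$.
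\end{enumerate}
In both parts, equality means equality of meromorphic functions of $x_0,\dots,x_n$.
\end{Theorem}

The moves are valid for all $n$ and $p$, so we obtain the following.

\begin{Corollary}[a transfer principle]\label{transfer}
Let $C$ and $C'$ have the same endpoints. Suppose that their series agree for one dimension $n$ and for one nome $p$ at which the pair is non-resonant, for example for $n=1$ and $p=0$. Then they agree for all $n$ and $p$. The same holds for their matrices.
\end{Corollary}

\begin{Remark}
The restriction to chains matters. For $n=1$ and $p=0$, Bressoud~\cite{B} proved that $M(b,c)M(a,b)=M(a,c)$. The $(1,0)$ entry of this identity is
\[
b\,\theta(c/b)\theta(aqx_0x_1)+a\,\theta(b/a)\theta(cqx_0x_1)=a\,\theta(c/a)\theta(bqx_0x_1).
\]
For $p\ne0$ and generic $a,b,c$ it fails, since the three terms have different multipliers under $x_0\mapsto px_0$. The product $M(b,c)M(a,b)$ is not a chain unless $c=a$.
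\end{Remark}

The \emph{classical matrix} of a chain is obtained by taking $n=1$ and $x_0=x_1=z$, with $z$ free. This is the setting of Andrews and Spiridonov. It admits one more move:
\begin{enumerate}
\item[(R4)] Replace $D_a(\rho,\sigma)$ by $D_a(\sigma,\rho)$.
\end{enumerate}

\begin{Theorem}[all relations among classical WP Bailey chains]\label{classical}
Let $C$ be a closed chain. Assume that the group generated by $\Lambda$ and all quotients $\rho/\sigma$ meets $\cZ$ only in $1$. Then the classical matrix of $C$ is the identity if and only if {\rm(R1)--(R4)} reduce $C$ to the empty chain.

In that case the classical matrix is the identity for every $p$. Moreover, up to {\rm(R1)--(R4)}, $C$ is conjugate to a chain whose $A_n$ matrix is the identity for all $n$ and $p$.
\end{Theorem}

\section{Chains as elements of a Weyl group}\label{sec:weyl}

Let $l,l'\ge1$, and let $P$ be the lattice with basis $f,g,e_1,\dots,e_l,e'_1,\dots,e'_{l'}$. Give it the symmetric form with
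\[
f\cdot g=1,\qquad e_i\cdot e_i=e'_j\cdot e'_j=-1,
\]
all other products of basis vectors being $0$. The \emph{simple roots} are
\[
\alpha_M:=g-f,\qquad \alpha_D:=f-e_1-e'_1,\qquad e_i-e_{i+1},\qquad e'_j-e'_{j+1}.
\]
They are linearly independent and have square $-2$. Their diagram is the tree $T_{2,l,l'}$, with centre $\alpha_D$ and three legs. Its Coxeter group $W$ acts on $P$ by $s_\alpha\beta=\beta+(\beta\cdot\alpha)\alpha$.

A homomorphism $\chi\colon P\to\C^\times$ is a list of parameters
\[
\chi(f)=aq,\qquad\chi(g)=bq,\qquad\chi(e_i)=\rho_i,\qquad\chi(e'_j)=\sigma_j,
\]
and determines the vertex $(a,b)$. To apply the \emph{letter} $\alpha$ is to replace $\chi$ by $\chi\circ s_\alpha$. We call $\chi(\alpha)$ the \emph{value} of this letter. Each letter gives at most one step, as follows.
\begin{itemize}\itemsep=0pt
\item The letter $\alpha_M$ exchanges $a$ and $b$. It gives the step $M(a,b)$.
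\item The letter $\alpha_D$ sends $(b,\rho_1,\sigma_1)$ to $(abq/\rho_1\sigma_1,\,aq/\sigma_1,\,aq/\rho_1)$. It gives $D_a(\rho_1,\sigma_1)$.
\item The other letters permute the $\rho_i$ or the $\sigma_j$. They give no step.
\end{itemize}
Applying $\alpha_1,\dots,\alpha_m$ in this order takes $\chi$ to $\chi\circ w$, where $w=s_{\alpha_1}\cdots s_{\alpha_m}$, and produces a chain.

\begin{Theorem}[the Weyl group of the Bailey lemma]\label{weyl}
Up to equivalence, this chain depends only on $w$ and $\chi$. Every chain arises in this way.
\end{Theorem}

\begin{Remark}
The diagrams $T_{2,l,l'}$ include $D_m$, $E_6$, $E_7$, $E_8$, the affine diagrams $E_7^{(1)}$ and $E_8^{(1)}$, and $E_{10}$. The group does not depend on $n$.
\end{Remark}

\begin{proof}
We check the Coxeter relations. The squares of $\alpha_M$ and $\alpha_D$ are removed by (R1) and (R2). The braid relation between these two letters is (R3). The two sides of the braid relation between $\alpha_D$ and $e_1-e_2$ give
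\[
D_a(\rho_2,aq/\rho_1)D_a(\rho_1,\sigma_1)\qquad\text{and}\qquad D_a(\rho_2,\sigma_1),
\]
which are equivalent by (R2). The root $e'_1-e'_2$ is treated in the same way. In all other relations both sides give the same chain.

Given a chain, let $(a,b)$ be its first vertex and let $(\rho_i,\sigma_i)$ be the parameters of its $i$th $D$-step. Before that step, permute $\rho_i$ and $\sigma_i$ into the first positions. Earlier letters have not changed their values, so the resulting word produces the chain.
\end{proof}

\begin{Lemma}\label{reduce}
The chain of any word is equivalent to the chain of a reduced word, starting from the same $\chi$, in which no letter has value $1$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{weyl} we may take the word to be reduced. A letter of value $1$ does not change the current homomorphism. It gives $M(a,a)$, or $D_a(\rho,aq/\rho)$, or no step. So it can be deleted, and we use induction on the length.
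\end{proof}

\begin{Lemma}\label{degree}
If a reduced word for $w$ contains $\alpha_M$, then $wf\cdot f>0$.
\end{Lemma}

\begin{proof}
We have $wf-f=\sum_j(f\cdot\alpha_j)\,s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$. The product of $f$ with a root is the coefficient of $\alpha_M$ in that root. Since the word is reduced, each $s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$ is a non-negative combination of simple roots \cite[Section~5.4]{H}. At the first occurrence of $\alpha_M$ its coefficient is~$1$.
\end{proof}

\section{Consequences of the addition formula}\label{sec:operators}

In this section we work with classical matrices. Call $\chi$ \emph{graded} if some subgroup of $\C^\times$ containing $\cZ$ and $\chi(P)$ has a homomorphism to $\Z/2\Z$ for which
\[
\cZ\text{ and the }\chi(e'_j)\text{ are even},\qquad \chi(f),\ \chi(g)\text{ and the }\chi(e_i)\text{ are odd}.
\]
All simple roots then have even values, so $\chi\circ w$ is graded by the same homomorphism. Our goal is the following result.

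\begin{Theorem}[reduced chains do not collapse]\label{key}
Let $\chi$ be graded. Consider a reduced word that contains $\alpha_M$, has no letter with value in $\cZ$, and produces a closed chain. Then some entry $(k,0)$ with $k>0$ of the classical matrix of this chain is not identically zero.
\end{Theorem}

The idea is to attach a space of difference operators to each vector of $P$, in such a way that chains permute the spaces as $W$ permutes the vectors. A collapsing chain would then produce a non-zero operator of negative order.

\subsection{Chains as operators}

Let $\lambda\colon P\to\C$ be an additive map such that $e^\lambda$ is graded. We write $\lambda_\gamma=\lambda(\gamma)$. For $\beta\in P$ define $\lambda^\beta$ by
\[
\lambda^\beta_\gamma:=\lambda_\gamma-h\,\beta\cdot\gamma .
\]
Its exponential is again graded, and $\lambda^\beta\circ s_\alpha=(\lambda\circ s_\alpha)^{s_\alpha\beta}$.

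By an \emph{operator} we mean a formal series $\sum_{m\ge0}c_m(X)\tau^m$ with meromorphic coefficients, where $\tau c(X)=c(X-h)\tau$. Let $\Gamma\ne0$ be a meromorphic solution of $\Gamma(y+h)=[y]\Gamma(y)$. One exists for every $h\neq0$ \cite{P}, and we shall use only the zeros and poles of quotients $\Gamma(y+mh)/\Gamma(y)$. Put
\begin{align*}
\oM_\lambda&:=\sum_{m\ge0}\frac{[\lambda_g-\lambda_f]_m}{[h]_m}\,\frac{[2X+\lambda_f-2mh]\,\Gamma(2X+\lambda_g-mh)}{\Gamma(2X+\lambda_f-mh+h)}\,\tau^m,\\
\oD_\lambda&:=\prod_{e\in\{e_1,e'_1\}}\frac{\Gamma(X+\lambda_e+h/2)}{\Gamma(X+\lambda_f-\lambda_e+h/2)}.
\end{align*}
The operator of a letter applied to $\lambda$ is $\oM_\lambda$, $\oD_\lambda$ or $1$, according to its type. For a fixed word, $\oC_\lambda$ denotes the product of the operators of its letters, taken from right to left.

These operators encode the classical matrices. Let $e^{X_0+h/2}=z$ be generic, and let $X=X_0+kh$. Then the coefficient of $\tau^{k-j}$ in $\oM_\lambda$ is
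\[
\frac{\Gamma(2X_0+\lambda_g)}{\Gamma(2X_0+\lambda_f)}\,(q/b)^k\,M(a,b)_{kj}\,(a/q)^j,
\]
and $\oD_\lambda(X)=\oD_\lambda(X_0)D_a(\rho_1,\sigma_1)_{kk}$. The powers telescope along a chain. Hence the coefficient of $\tau^k$ in $\oC_\lambda$, at $X_0+kh$, is a non-zero multiple of the $(k,0)$ entry of the classical matrix. In particular, \eqref{inv} and a comparison of constant terms give
\begin{equation}\label{opinv}
\oM_{\lambda'}\oM_\lambda=1\qquad\text{for }\lambda'=\lambda\circ s_{\alpha_M}.
\end{equation}

For a function $\psi$ define the first-order operator
\[
A_\lambda(\psi):=\frac{1}{[2X+\lambda_f-h]}\big(\psi(X)-\psi(h-\lambda_f-X)\,\tau\big).
\]
The next lemma is a form of the intertwining property of the elliptic Fourier transform; compare \cite{DS,R1}.

\begin{Lemma}\label{inter}
Let $\lambda'=\lambda\circ s_{\alpha_M}$, $\psi\in\Theta(2,\lambda_g)$ and $\varphi\in\Theta(2,\lambda_f)$. Then
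\[
\oM_{\lambda^g}\,A_\lambda(\psi)=\psi\,\oM_\lambda,\qquad \oM_{\lambda^f}\,\varphi=A_{\lambda'}(\varphi)\,\oM_\lambda .
\]
\end{Lemma}

\begin{proof}
The constant terms of the first identity agree. For $m\ge1$, after removing a common factor, the coefficient of $\tau^m$ gives the equation
\begin{multline*}
[\lambda_g-\lambda_f+mh][2X+\lambda_f-mh]\,\psi(X-mh)-[mh][2X+\lambda_g-mh]\,\psi(mh-\lambda_f-X)\\
=[\lambda_g-\lambda_f][2X+\lambda_f-2mh]\,\psi(X).
\end{multline*}
For $\psi=\langle X+\lambda_g/2,v\rangle$ this is \eqref{add} with $y_1=X+\lambda_g/2$, $y_2=y_1-mh$ and $y_3=mh-\lambda_f-X+\lambda_g/2$. The second identity follows from the first, written for $\lambda'$, and \eqref{opinv}.
\end{proof}

\subsection{The spaces of operators}

Call $X$ \emph{ordinary} if $2X+\lambda_f\notin\Omega$. The set of ordinary points is the same for all $\lambda^\beta$. It is stable under translation by $\Omega$ and under $X\mapsto-X-\lambda_f$. For $m\in\Z$ we define two kinds of \emph{factors} at $\lambda$.
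\begin{itemize}\itemsep=0pt
\item A factor of class $mf$ is a function $\varphi/\prod_{i=1}^k[X+t_i][X+\lambda_f-t_i]$, where $\varphi\in\Sym_{\lambda_f}(m+k)$.
\item A factor of class $g+mf$ is an operator $A_\lambda\big(\psi/\prod_{i=1}^k[X+t_i]\big)$, where
\[
\psi\in\Theta\Big(2m+2+k,\ \lambda_g+m(\lambda_f-h)+\sum t_i\Big).
\]
\end{itemize}
In both cases $k\ge0$ and the points $-t_i$ are ordinary. The \emph{elementary factors} are the $\varphi\in\Theta(2,\lambda_f)$, of class $f$, and the $A_\lambda(\psi)$ with $\psi\in\Theta(2,\lambda_g)$, of class $g$.

In a \emph{product of factors} at $\lambda$, each factor is taken at $\lambda^\gamma$, where $\gamma$ is the sum of the classes to its right. Write $\beta\in P$ as $dg+d'f+\varepsilon$, with $\varepsilon$ in the span of the $e_i$ and $e_j'$. Let $\cN_\lambda(\beta)$ be the span of the products of factors of total class $dg+d'f$. It is zero if $d=\beta\cdot f<0$. Its elements have the form $\sum_{j=0}^dc_j\tau^j$ with
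\begin{equation}\label{mirror}
c_{d-j}(X)=c_j(dh-\lambda_f-X),
\end{equation}
since this symmetry holds for factors and is preserved by products.

\begin{Lemma}\label{generation}
Suppose that $\lambda(\alpha_M)\notin\Omega$. If $L\in\cN_\lambda(\beta)$ has no poles at ordinary points, then $L$ is a linear combination of products of elementary factors of total class $dg+d'f$. In particular, $L=0$ if $d'<0$.
\end{Lemma}

\begin{proof}
We may assume $d\ge0$. Let $\psi_1,\psi_2$ be a basis of $\Theta(2,\lambda_g)$, and put $X^*=h-\lambda_f-X$. By \eqref{add},
\begin{equation}\label{det}
\psi_1(X)\psi_2(X^*)-\psi_2(X)\psi_1(X^*)=\kappa\,[\lambda_g-\lambda_f+h][2X+\lambda_f-h]
\end{equation}
with a constant $\kappa\ne0$. This is non-zero at every ordinary point, and the same is true with $\lambda$ replaced by any $\lambda^\gamma$.

By Lemma~\ref{inter}, the products of $d$ elementary factors of class $g$ span a space isomorphic to $\Sym_{\lambda_g}(d)$. Let $E_0,\dots,E_d$ be a basis of it. By \eqref{det}, an elementary factor can be chosen to have coefficients $(1,0)$, or $(0,1)$, at a prescribed ordinary point. Choosing $d$ factors in turn from left to right, we obtain a product whose coefficients at that point form any given unit vector of $\C^{d+1}$. So the matrix of coefficients of $E_0,\dots,E_d$ is invertible at every ordinary point.

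Next, \eqref{det} shows that $\psi_1$ and $\psi_2$ are independent over the functions invariant under $X\mapsto X^*$. Comparing dimensions, we find for $m\ge0$ that
\[
\Theta\big(2m+2,\lambda_g+m(\lambda_f-h)\big)=\Sym_{\lambda_f-h}(m)\,\psi_1\oplus\Sym_{\lambda_f-h}(m)\,\psi_2 .
\]
Take a factor of class $g+mf$, with any $m\in\Z$, and enlarge its denominator to an invariant one of large degree. The decomposition shows that the factor equals $\varphi_1A_\lambda(\psi_1)+\varphi_2A_\lambda(\psi_2)$, where the $\varphi_i$ are factors of class $mf$ at $\lambda^g$. A factor $\varphi$ of class $mf$ can be absorbed into a first-order factor on its left, since $A(\psi)\varphi=A(\psi\varphi)$. Working from right to left, we obtain
\[
L=\sum_{i=0}^d\varphi_iE_i,
\]
where the $\varphi_i$ are factors of class $d'f$ at $\lambda^{dg}$.

By the invertibility above, the $\varphi_i$ have no poles at ordinary points. Each $\varphi_i$ is a binary form divided by linear forms whose zeros are ordinary, so these linear forms divide the numerator. Thus $\varphi_i\in\Sym_{\lambda_f-dh}(d')$, as required.
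\end{proof}

We now impose conditions that depend on $\varepsilon$. For a set $I$ of vectors among the $e_i$ and $e'_j$, and for $L\in\cN_\lambda(\beta)$, put
\[
\Gamma_I(\lambda):=\prod_{e\in I}\Gamma(X+\lambda_e+h/2),\qquad L^I:=\Gamma_I(\lambda^\beta)\,L\,\Gamma_I(\lambda)^{-1}.
\]
An \emph{initial segment} is a set $\{e_1,\dots,e_i\}$ or $\{e'_1,\dots,e'_j\}$, possibly empty.

\begin{Definition}
Let $\cH_\lambda(\beta)$ be the space of all $L\in\cN_\lambda(\beta)$ such that, for every initial segment $I$, the operator $L^I$ has no poles at ordinary points.
\end{Definition}

Put $\cX_e:=-\lambda_e-h/2+\Omega$. The grading has two consequences. First, no point of $\cX_e$ has $2X+\lambda_f$ or $2X+\lambda_g$ in $\Omega$. Second, a coset $\cX_{e_i}$ never equals a coset $\cX_{e'_j}$, even when the two are formed from different maps $\lambda\circ w$.

We say that two operators \emph{match} on a set if corresponding coefficients differ by factors with neither zeros nor poles there. Thus $L^{I\cup\{e\}}$ and $L^I$ match off $\cX_e$.

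\begin{Lemma}\label{transport}
Let $\alpha$ be a simple root with $\lambda(\alpha)\notin\Omega$. Put $\lambda'=\lambda\circ s_\alpha$, and let $\mathbf O_\lambda$ be the operator of the letter $\alpha$. Then
\[
L\mapsto L':=\mathbf O_{\lambda^\beta}\,L\,\mathbf O_\lambda^{-1}
\]
maps $\cH_\lambda(\beta)$ injectively into $\cH_{\lambda'}(s_\alpha\beta)$.
\end{Lemma}

\begin{proof}
Injectivity is clear. We form $(L')^I$ from $\lambda'$ and $s_\alpha\beta$, and write $\cX'_e$ for the cosets of $\lambda'$.

\emph{The case $\alpha=e_i-e_{i+1}$.} Here $L'=L$. The only new condition concerns $L^I$ for $I=\{e_1,\dots,e_{i-1},e_{i+1}\}$. Since $\cX_{e_i}\neq\cX_{e_{i+1}}$, this operator matches $L^{\{e_1,\dots,e_{i+1}\}}$ on $\cX_{e_{i+1}}$. Elsewhere it matches $L^{\{e_1,\dots,e_{i-1}\}}$. The roots $e'_j-e'_{j+1}$ are treated in the same way.

\emph{The case $\alpha=\alpha_M$.} By Lemmas~\ref{generation} and~\ref{inter}, $L'$ is a combination of products of elementary factors at $\lambda'$, with $d$ and $d'$ exchanged. So $L'\in\cN_{\lambda'}(s_\alpha\beta)$, and $L'$ has no poles at the ordinary points of $\lambda'$. It remains to examine $(L')^I$ on the cosets $\cX_e$.

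Write $\oM_\lambda=\gamma_\lambda N_\lambda$, with $\gamma_\lambda=\Gamma(2X+\lambda_g)/\Gamma(2X+\lambda_f)$. The operator $N_\lambda$ has constant term $1$ and no poles on these cosets, so the same holds for $N_\lambda^{-1}$. Conjugation by $\Gamma_I$ multiplies the coefficient of $\tau^m$ by the entire function $\Gamma_I(X)/\Gamma_I(X-mh)$. Now
\[
(L')^I=\gamma_{\lambda^\beta}\cdot\big(\Gamma_I(\lambda^\beta)N_{\lambda^\beta}\Gamma_I(\lambda^\beta)^{-1}\big)\,L^I\,\big(\Gamma_I(\lambda)N_\lambda^{-1}\Gamma_I(\lambda)^{-1}\big)\cdot\gamma_\lambda^{-1}.
\]
The three middle operators have no poles on the cosets. The outer factors multiply the coefficients by $\gamma_{\lambda^\beta}(X)/\gamma_\lambda(X-mh)$, which has no poles there either.

\emph{The case $\alpha=\alpha_D$.} Let $J=\{e_1,e_1'\}$. We first show that $L'\in\cN_{\lambda'}(s_\alpha\beta)$, treating one factor at a time. Let $\mu$ be the map at which the factor is taken. A factor of class $mf$ is unchanged. For a factor of class $g+mf$ we compute
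\[
\oD_{\mu^{g+mf}}\,A_\mu(\psi)\,\oD_\mu^{-1}=A_\mu\Big(\psi\prod_{e\in J}[X+\mu_f-\mu_e-h/2]\Big),
\]
which is a factor of class $g+(m+1)f$ at $\mu\circ s_\alpha$. The remaining part $\varepsilon=-\sum m_ee$ of $\beta$ contributes, at the left end,
\[
\oD_{\mu^\varepsilon}\oD_\mu^{-1}=\prod_{e\in J}\prod_{i=1}^{m_e}\frac{1}{[X+\mu_e+h/2-ih][X+\mu_f-\mu_e-h/2+ih]},
\]
with the usual convention for $m_e<0$. This is a factor of class $-(m_{e_1}+m_{e_1'})f$. These classes add up to the part of $s_\alpha\beta$ in $\Z f+\Z g$, as required.

Next, $\oD_\lambda=\Gamma_J(\lambda)/\Gamma_J(\lambda')$, and therefore
\begin{equation}\label{IJ}
(L')^{I\cup J}=L^{I\cup J}\qquad\text{for every }I.
\end{equation}
The four cosets $\cX_e$, $\cX'_e$ with $e\in J$ are distinct, by the grading and because $\lambda'_e-\lambda_e=\lambda(\alpha)\notin\Omega$. Off these cosets $L'$ matches $L$. On $\cX_e$ with $e\in J$, it matches $L^{\{e\}}$, by \eqref{IJ}. The two cosets $\cX'_e$ are the images of the two cosets $\cX_e$ under $X\mapsto-X-\lambda_f$, so \eqref{mirror} excludes poles on them too. Thus $L'$ has no poles at ordinary points.

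Finally, let $I$ be a non-empty initial segment. On the cosets $\cX'_e$ with $e\in I$, the grading and \eqref{IJ} show that $(L')^I$ matches $L^I$. Elsewhere it matches $L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Choose $\lambda$ with $e^\lambda=\chi$. Let $w$ be the product of the word, and put $\mu=\lambda\circ w$. Suppose that all entries $(k,0)$ with $k>0$ vanish. Then $\oC_\lambda$ is multiplication by a function. Put
\[
K:=\oC_{\lambda^f}\oC_\lambda^{-1}\neq0 .
\]
Every $\varphi\in\Theta(2,\lambda_f)$ lies in $\cH_\lambda(f)$ and commutes with $\oC_\lambda$. Applying Lemma~\ref{transport} along the word gives
\[
K\varphi=\oC_{\lambda^f}\,\varphi\,\oC_\lambda^{-1}\in\cH_\mu(w^{-1}f).
\]

Since the chain is closed, $\mu_f-\lambda_f\in2\pi i\Z$, and so $\Theta(2,\mu_f)=\Theta(2,\lambda_f)$. For generic $t$ and $\varphi=[X+t][X+\mu_f-t]$, the function $\varphi^{-1}$ is a factor of class $-f$ at $\mu^f$. Hence $K=(K\varphi)\varphi^{-1}$ lies in $\cN_{\mu^f}(w^{-1}f-f)$. We also have $K^I=(K\varphi)^I\varphi^{-1}$, and $t$ can be chosen so that $\varphi$ has no zero on a prescribed coset of $h\Z$. It follows that
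\[
K\in\cH_{\mu^f}(w^{-1}f-f).
\]

Now apply the reversed word, starting from $\mu^f$. The additive values of its letters are the negatives of the original ones, up to multiples of $h$, so they are not in $\Omega$. Lemma~\ref{transport} therefore carries $K$ to a non-zero element of a space $\cH_\nu(f-wf)$. But $(f-wf)\cdot f<0$ by Lemma~\ref{degree}, so this space is zero. This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Call a chain \emph{graded} if, for a homomorphism to $\Z/2\Z$ as above, all its $a$, $b$ and $\rho$ are odd, while $\cZ$ and all its $\sigma$ are even. Call $\eta\in\C^\times$ \emph{generic} if no $\eta^m$ with $m\ne0$ lies in the countable group generated by $\cZ$ and all the parameters at hand. The parity of the exponent of $\eta$ is then such a homomorphism.

\begin{Lemma}\label{gradedcase}
Let $C$ be a closed, graded, non-resonant chain. If the entries $(k,0)$ with $k>0$ of its classical matrix vanish, then $C$ is equivalent to a run. If its classical matrix is the identity, then $C$ is equivalent to the empty chain.
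\end{Lemma}

\begin{proof}
If $C$ has no $D$-steps, (R1) suffices. Otherwise encode $C$ as in Theorem~\ref{weyl}. The homomorphism $\chi$ is graded, and it maps the root lattice into $\Lambda$. By Lemma~\ref{reduce} and non-resonance, $C$ is equivalent to the chain of a reduced word with no letter of value in $\cZ$. By Theorem~\ref{key} this word does not contain $\alpha_M$. So its chain is a run $\prod_iD_a(\rho_i,\sigma_i)$.

This run is graded, and all $aq/\rho_i\sigma_j$ are values of $\chi$ on the root lattice. If the classical matrix is the identity, its $(1,1)$ entry shows that
\[
\prod_i\frac{\theta(\rho_iz)\,\theta(\sigma_iz)}{\theta(aqz/\sigma_i)\,\theta(aqz/\rho_i)}
\]
is constant. Compare zeros and poles, and separate them by parity. We find that the multisets $\{\rho_i\}$ and $\{aq/\sigma_i\}$ agree modulo $p^\Z$. By non-resonance they are equal, and (R2) removes the run.
\end{proof}

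\begin{proof}[Proof of Theorem~\ref{main}]
The ``if'' statements follow from Theorem~\ref{BSthm}, since the matrix of a run is diagonal and has $(\boldsymbol0,\boldsymbol0)$ entry $1$.

For the converse, consider the closed chain $C''=(C')^{-1}C$, which is non-resonant. In case (i) its matrix is the identity. In case (ii) its first column is that of the identity.

Restrict all matrices to the indices $(k,0,\dots,0)$. By triangularity, restriction commutes with products. The restriction of $D_a(\rho,\sigma)$ is the same matrix for $n=1$. The restriction of $M(a,b)$ is $U_b\,M(a,b)|_{n=1}\,U_a^{-1}$, where $U_a$ is diagonal with entries
\[
\prod_{r=2}^n\frac{(ax_0x_r)_k}{(qx_1/x_r)_k}.
\]
The $U_a$ telescope along a chain, so we may assume that $n=1$.

Take a generic $\eta$ and put $x_0=z$, $x_1=\eta z$. Up to conjugation by the diagonal matrix $(\eta^k)$, we obtain the classical matrix of the chain in which every $(a,b,\rho,\sigma)$ is replaced by $(\eta a,\eta b,\eta\rho,\sigma)$. This chain is graded and has the same group $\Lambda$, so Lemma~\ref{gradedcase} applies. The replacement is invertible and respects (R1)--(R3). Hence $C''$ is equivalent to the empty chain in case (i), and to a run in case (ii).
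\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
All four moves preserve classical matrices, for every $p$. Suppose, conversely, that the classical matrix of $C$ is the identity. We shall conjugate $C$ to a graded chain. Write $\approx$ for equivalence under (R1)--(R4). By (R2) and (R4), the parameters within a run may be permuted arbitrarily.

We may assume that $C$ has a $D$-step. Let $t$ be one of its parameters, and let $\eta$ be generic. For each vertex $v=(a,b)$ of $C$ put
\[
c_v:=\frac{abq}{\eta t^2},\qquad Q_v:=D_{c_v}(t,t)\,M(a,c_v)\,D_a(\eta t,t).
\]
Consider a step of $C$ from $v$ to $v'$, and write $c=c_v$, $c'=c_{v'}$. For an $M$-step we have $c'=c$, and (R3) gives
\[
Q_{v'}\,M(a,b)\,Q_v^{-1}\approx D_c(aq/\eta t,\,aq/t).
\]
For a $D$-step we have $c'=caq/\rho\sigma$. Using (R2), then (R3), and then permuting parameters, we obtain
\begin{align*}
Q_{v'}\,D_a(\rho,\sigma)\,Q_v^{-1}
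&\approx D_{c'}(t,t)\,M(a,c')\,D_a(\rho,\sigma)\,M(c,a)\,D_c(cq/t,cq/t)\\
&\approx D_{c'}(t,t)\,D_{c'}(cq/\sigma,cq/\rho)\,M(c,c')\,D_c(\rho,\sigma)\,D_c(cq/t,cq/t)\\
&\approx D_{c'}(cq/\sigma,t)\,D_{c'}(cq/\rho,t)\,M(c,c')\,D_c(cq/t,\rho)\,D_c(cq/t,\sigma).
\end{align*}
In the two final expressions, all vertex coordinates and first parameters have odd degree in $\eta$, and all second parameters have degree $0$. Joining them gives a closed graded chain $\widetilde C\approx Q_vCQ_v^{-1}$, where $v$ is now the base point of $C$.

Let $\Lambda^+$ be the group in the statement. Modulo $\Lambda^+\eta^\Z$, every parameter of a $D$-step of $\widetilde C$ is congruent to $t$, and every vertex coordinate is congruent to $t^2/q$. So the group of $\widetilde C$ lies in $\Lambda^+\eta^\Z$, and $\widetilde C$ is non-resonant. By Lemma~\ref{gradedcase}, the moves (R1)--(R3) reduce $\widetilde C$ to the empty chain. Hence its $A_n$ matrix is the identity for all $n$ and $p$, and (R1)--(R4) reduce $C$ to the empty chain.
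\end{proof}

\section{Summary of results}\label{sec:summary}

We have proved the following.
\begin{enumerate}\itemsep=0pt
\item The $A_n$ elliptic WP Bailey lemma and its inversion realize the Weyl groups of all the diagrams $T_{2,l,l'}$.
\item The moves (R1)--(R3) account for every identity between non-resonant $A_n$ chains with common endpoints. For classical matrices one adds (R4).
\item These identities are independent of the dimension and of the nome.
\item Such an identity can be tested without evaluating a sum. One shortens the word of $(C')^{-1}C$ as in Lemma~\ref{reduce}, and the two series agree exactly when no letter $\alpha_M$ remains. This needs only the reduction of words in $W$ and tests of whether a monomial in the parameters equals~$1$.
\end{enumerate}

This does not settle the general question of which basic hypergeometric identities have elliptic analogues. We have not treated resonant chains, such as those containing the step $M(a,aq)$ of a Bailey lattice. Nor have we treated evaluations of a chain by a product that is not itself a chain, changes of base, or the other Bressoud matrices of \cite{BS}. We do not know whether Corollary~\ref{transfer} holds without the non-resonance condition.

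\end{document}
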